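\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\opE}{\mathsf{E}}
\newcommand{\opS}{\mathsf{S}}
\newcommand{\opJ}{\mathsf{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Lassalle's monomial positivity conjecture]{The leading terms in Lassalle's monomial positivity conjecture for Jack characters}
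\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lassalle conjectured that each graded piece $K_r^{(i,j)}$ of the Kerov polynomial of a Jack character is governed by a symmetric function $f_{ij}$ that does not depend on $r$ and has nonnegative coefficients in the monomial basis. In this paper, we prove this positivity for the two homogeneous components of $f_{ij}$ of highest degree, for every pair $(i,j)$. In addition, we show that the whole of $r f_{ij}$ is positive in a basis of products of binomial coefficients. The monomial coefficients of lower degree remain open.
\end{abstract}
\maketitle

\section{Introduction}

In the late 90's, Biane discovered that the characters of large symmetric groups are controlled by the free cumulants of Young diagrams \cite{Biane98}. Soon afterwards, Kerov observed that the normalised character of an $r$-cycle is a polynomial in these cumulants, the same for all diagrams, and he predicted that its coefficients are nonnegative integers \cite{Biane03}. His prediction was confirmed by F\'eray \cite{Feray}, and the coefficients were then interpreted as numbers of maps by Do\l\k{e}ga, F\'eray, and \'Sniady \cite{DFS}.

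It gradually became clear that these polynomials have a finer structure. Goulden and Rattan found explicit formulas for their homogeneous pieces \cite{GR}. Lassalle conjectured that the coefficients of each piece are the values of a single symmetric function, and that this function is positive in the monomial basis \cite{Lassalle08}. The existence of these symmetric functions was established by Do\l\k{e}ga and \'Sniady \cite{DS}.

Next, Lassalle moved the whole picture to Jack polynomials \cite{Lassalle09}, using Kerov's anisotropic diagrams \cite{Kerov}. Here the polynomial of an $r$-cycle splits into pieces $K_r^{(i,j)}$, according to the powers of the Jack parameter $\alpha$ and of $\beta = 1-\alpha$, and he conjectured that each piece is again governed by a monomial positive symmetric function $f_{ij}$. Do\l\k{e}ga and F\'eray proved that the coefficients of the Kerov polynomials are polynomials in the parameter \cite{DF}. \'Sniady showed that the pieces with $i=j$ have nonnegative coefficients in the free cumulants \cite{Sniady}, and Ben Dali and Do\l\k{e}ga obtained the integrality of all the coefficients \cite{BDD}. None of these results concerns the monomial expansion of $f_{ij}$.

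In this paper, we study that expansion for all $(i,j)$ at once. Our main result is that Lassalle's positivity holds in the two highest degrees of $f_{ij}$. Moreover, we show that $r f_{ij}$ is positive in all degrees when monomials are replaced by products of binomial coefficients. The existence of $f_{ij}$ and the nonnegativity of the coefficients of $K_r^{(i,j)}$ are obtained along the way. We do not prove the full conjecture: the monomial coefficients below the two highest degrees are not covered.

Our starting point is the Lax operator of Nazarov and Sklyanin \cite{NS}, from which we derive a fixed point equation for the characters. The equation has one negative term, and this term only removes the constant part of a positive operator. We then expand the equation around a point, where its leading part becomes a Gaussian problem for Dunkl operators.

\section{Symmetric functions}

We follow \cite{Macdonald} for partitions and symmetric functions. We write $m_\mu$ for the monomial symmetric functions, and $\widetilde m_\mu = m_\mu \prod_k m_k(\mu)!$ for the augmented ones, where $m_k(\mu)$ is the multiplicity of $k$ in $\mu$. A symmetric function is evaluated at a partition by substituting the parts for the variables.

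Let $J_\lambda = \sum_\rho \theta^\lambda_\rho \, p_\rho$ be the Jack polynomial with parameter $\alpha$, normalised by $\theta^\lambda_{1^{|\lambda|}} = 1$. By the integrality theorem of Knop and Sahi \cite{KS}, we have $\theta^\lambda_\rho \in \Z[\alpha]$. Whenever a partition $\lambda$ is involved, $\beta$ stands for $1-\alpha$; otherwise $\alpha$ and $\beta$ are independent.

\begin{definition}
For $r \geq 1$, the \emph{Jack character} $\Ch_r(\lambda)$ is $r$ times the coefficient of the monomial $p_r$ in $J_\lambda(p_1+1, p_2, p_3, \dots)$. For $2 \leq r \leq |\lambda|$, this is $r\,\theta^\lambda_{(r,1^{|\lambda|-r})}$.
\end{definition}

The \emph{content} of the cell in row $a$ and column $b$ is $\kappa = \alpha(b-1)-(a-1)$. We set
\[ G_\lambda(z) \coloneqq \frac1z \prod_{\square \in \lambda} \frac{(z-\kappa)(z-\kappa+\beta)}{(z-\kappa-\alpha)(z-\kappa+1)} = z^{-1} + O(z^{-3}). \]

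\begin{definition}
The \emph{free cumulants} $R_k$ and the \emph{Boolean cumulants} $B_k$ of $\lambda$ are the coefficients of the series $R(w) = \sum_{k \geq 2} R_k w^{k-1}$ and $B(z) = \sum_{k \geq 2} B_k z^{1-k}$ defined by
\begin{equation}\label{eq:cumulants}
G_\lambda(z)^{-1} = z - B(z) = z - R(G_\lambda(z)).
\end{equation}
\end{definition}

Beware that our $R_k$ is $\alpha^k$ times the one in \cite{Lassalle09}. For a partition $\rho$ without parts equal to $1$, we put
\[ \cR_\rho \coloneqq \prod_{k \geq 2} \frac{\big((k-1)R_k\big)^{m_k(\rho)}}{m_k(\rho)!}, \qquad P(Y) \coloneqq \sum_{k \geq 2} (k-1) R_k Y^k, \qquad C(Y) \coloneqq \frac{1}{1-P(Y)}. \]

Finally, we need the following result (see also \cite{CDM} for its formulation in terms of $G_\lambda$).

\begin{theorem}[\cite{NS}]\label{thm:NS}
Let $L = (L_{ab})_{a,b \geq 0}$ be the matrix of operators with entries $L_{a,a+k} = p_k$ and $L_{a+k,a} = \alpha k\, \partial/\partial p_k$ for $k \geq 1$, and $L_{aa} = (\alpha-1)a$. Then, as series in $z^{-1}$,
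\[ \big((z-L)^{-1}\big)_{00}\, J_\lambda = G_\lambda(z)\, J_\lambda. \]
\end{theorem}

\section{Operator definitions}

All our rings are completions of polynomial rings whose variables carry nonnegative weights. Each has one main variable ($Y$, $x$, or $y$) and one sequence of auxiliary variables ($p_k$ or $\pi_l$), and the other variables are called \emph{scalars}. Operators are continuous and linear over the scalars. We identify an element of the ring with the corresponding multiplication operator. An operator \emph{raises weight} if it increases the lowest weight of every element by at least $1$.

\subsection{Admissible operators}

We write $f \geq 0$ if all the coefficients of $f$ are nonnegative.

\begin{definition}
For an operator $A$, we set $A^\circ \coloneqq A - A(1)$, where $A(1)$ acts by multiplication. We say that $A$ is \emph{admissible} if $A(1) \geq 0$ and
\[ A(fg) \geq A(f)\, g \qquad \text{for all } f, g \geq 0. \]
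\end{definition}

\begin{lemma}\label{lem:admissible}
Admissible operators preserve nonnegativity. Convergent sums and compositions of admissible operators are admissible, and if $A$ is admissible then so is $A^\circ$.
\end{lemma}

\begin{proof}
For $g \geq 0$ we have $A(g) \geq A(1) g \geq 0$. The statement about sums is clear. If $A$ and $A'$ are admissible, then $AA'(fg) \geq A(A'(f) g) \geq AA'(f)\, g$. Finally, $A^\circ(1) = 0$ and $A^\circ(fg) - A^\circ(f) g = A(fg) - A(f) g$.
\end{proof}

Multiplications by nonnegative series are admissible, and so are derivations that send each variable to a nonnegative series. The same holds, for every $e \geq 0$, for the operator that is linear over the $\pi_l$ and is given by
\begin{equation}\label{eq:split}
x^m \longmapsto \sum_{l=0}^{m-1} \pi_{l+e}\, x^{m-1-l}.
\end{equation}
Indeed, the image of $x^{m+m'}$ contains every term of $x^{m'}$ times the image of $x^m$.

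\subsection{A fixed point equation}

From now on, $R_2, R_3, \dots$ are scalars of weight $0$, as are $\alpha$ and $\beta$.

\begin{lemma}\label{lem:fixed}
Let $Y$ be an element and $\Lambda$ an operator such that $Y$ and $Y\Lambda$ raise weight. There is a unique operator $T$ that raises weight and satisfies
\begin{equation}\label{eq:T}
T = Y + Y\big(\Lambda + R(T)^\circ\big)T.
\end{equation}
Suppose that $(Y',\Lambda',T')$ is another such triple, and that $\sigma$ is a continuous ring homomorphism fixing the $R_k$, with $\sigma(Y) = Y'$ and $\sigma\Lambda = \Lambda'\sigma$. Then $\sigma T = T'\sigma$.
\end{lemma}

\begin{proof}
If two candidates differ by an operator that raises weight by at least $d$, then the corresponding right hand sides differ by one that raises weight by at least $d+1$. Hence the iteration starting from $0$ converges to the unique solution. The relation with $\sigma$ holds at each step of the iteration.
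\end{proof}

We will use the same contraction argument for a few other equations.

\begin{definition}\label{def:omega}
Give $Y$ weight $1$ and $p_k$ weight $k$. Let $\opE \coloneqq Y\partial_Y$ and $\opJ \coloneqq \sum_{k \geq 1} k Y^k \partial_{p_k}$, and let $\opS$ be the operator that is linear over the $p_k$ and sends $Y^m$ to $\sum_{k=1}^m p_k Y^{m-k}$. We set
\[ \Lambda \coloneqq \beta\,\opE + \opS + \alpha\,\opJ, \qquad \omega \coloneqq R(T)(1), \]
where $T$ is the solution of \eqref{eq:T}.
\end{definition}

Operators of this shape also appear in the work of Chapuy and Do\l\k{e}ga on non-orientable maps \cite{CD}. The series $\omega$ has integer coefficients. If $Y, p_k, R_k, \beta, \alpha$ are given the degrees $1, k-1, -k, -1, -2$, then $\Lambda$, $T$, and $\omega$ are homogeneous of degrees $-1$, $1$, and $-1$. Therefore, we can write
\begin{equation}\label{eq:K}
\omega\big|_{p=0} = \sum_{r \geq 1} Y^r \sum_{0 \leq j \leq i} \alpha^{i-j}\beta^j\, K_r^{(i,j)},
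\end{equation}
where $K_r^{(i,j)} \in \Z[R_2, R_3, \dots]$ only involves monomials $R_{\rho_1} R_{\rho_2} \cdots$ with $|\rho| = r+1-n$. Here and in what follows,
\[ n \coloneqq 2i-j. \]
For fixed $n$, the polynomials $\alpha^{i-j}(1-\alpha)^j$ vanish to different orders at $\alpha = 1$, so they are linearly independent over every field. In particular, setting $\beta = 1-\alpha$ in \eqref{eq:K} loses no information.

\section{Conjectures}

We will see in Theorem~\ref{thm:equation} that $\alpha \Ch_r = \sum_{i,j} \alpha^{i-j}\beta^j K_r^{(i,j)}$. Thus the $K_r^{(i,j)}$ are the polynomials of \cite{Lassalle09}, and we can state the conjecture made there.

\begin{conjecture}[\cite{Lassalle09}]\label{conj:lassalle}
Let $0 \leq j \leq i$ and $n = 2i-j \geq 2$. There is a symmetric function $f_{ij}$ of degree $2n-2$ such that, for every $r$,
\begin{equation}\label{eq:f}
K_r^{(i,j)} = r \sum_{|\rho| = r+1-n} (\ell(\rho)+n-2)!\; f_{ij}(\rho)\, \cR_\rho.
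\end{equation}
All the coefficients of $f_{ij}$ in the monomial basis are nonnegative.
\end{conjecture}

We prove the following two results towards it.

\begin{theorem}\label{thm:main}
For all $0 \leq j \leq i$ with $n \geq 2$, there is a symmetric function $f_{ij}$ of degree $2n-2$ that satisfies \eqref{eq:f}. The coefficient of $m_\mu$ in $f_{ij}$ is nonnegative whenever $|\mu| \geq 2n-3$.
\end{theorem}

\begin{theorem}\label{thm:binomial}
For all such $(i,j)$ and all $\ell \geq 1$, the polynomial $(\rho_1+\dots+\rho_\ell+n-1)\, f_{ij}(\rho_1, \dots, \rho_\ell)$ is a nonnegative linear combination of the products
\[ \binom{\rho_1-2}{k_1} \cdots \binom{\rho_\ell-2}{k_\ell}, \qquad k_1, \dots, k_\ell \geq 0. \]
\end{theorem}

\begin{example}
For $n = 2$, the series $\cF_2$ of Lemma~\ref{lem:main} is $\frac{1}{12}\big((3\beta^2+\alpha)q_2 + (2\beta^2+\alpha)q_1^2\big)$, and it gives
\[ f_{10} = \tfrac1{24}(m_2+2m_{11}+2m_1), \qquad f_{22} = \tfrac1{24}(3m_2+4m_{11}+2m_1). \]
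For $r = 5$, formula \eqref{eq:f} yields $K_5^{(1,0)} = 15R_4+5R_2^2$ and $K_5^{(2,2)} = 35R_4+10R_2^2$, in agreement with the tables of \cite{Lassalle09}.
\end{example}

This leaves us with the rest of the conjecture.

\begin{problem}
Show that the coefficient of $m_\mu$ in $f_{ij}$ is nonnegative for $|\mu| \leq 2n-4$.
\end{problem}

These coefficients correspond to the terms of order at least $2$ in the parameter $c$ introduced below. The operator $\Lambda_c$ then involves higher Bernoulli numbers, and we do not know how to control their signs.

\section{The operator equation}

In this section, we show that $\omega$ is the generating function of the Jack characters. We then expand \eqref{eq:T} around a point $Y = t$ in two different ways.

\begin{theorem}\label{thm:equation}
If the $R_k$ are the free cumulants of $\lambda$, then $\omega|_{p=0} = \alpha \sum_{r \geq 1} \Ch_r(\lambda)\, Y^r$.
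\end{theorem}

\begin{proof}
Identify a column vector $(\psi_a)_{a \geq 0}$ with $\sum_a \psi_a Y^a$, so that $L = \opS + \alpha\opJ - \beta\opE$. The substitution $p_1 \mapsto 1-p_1$, $p_k \mapsto -p_k$ for $k \geq 2$, turns $L$ into $Y_+^{-1} - \Lambda$, where $Y_+^{-1}\psi \coloneqq (\psi - \psi|_{Y=0})/Y$. It turns $J_\lambda$ into a polynomial $Z$ with constant term $1$. Set
\[ \omega_\lambda \coloneqq -\alpha\,\opJ(Z)/Z, \qquad A \coloneqq \omega_\lambda - \Lambda = -Z^{-1}\Lambda Z. \]
By the definition of $\Ch_r$, we have $\omega_\lambda|_{p=0} = \alpha\sum_r \Ch_r(\lambda) Y^r$. We need to show that $\omega_\lambda = \omega$.

Let $\psi \coloneqq (z - Y_+^{-1} - A)^{-1}(1)$. Theorem~\ref{thm:NS} says that $\psi|_{Y=0} = G_\lambda(z)$, and therefore
\[ (1+YA-zY)\,\psi = G_\lambda(z) - Y. \]
The operator $U \coloneqq (1+YA)^{-1}Y$ is injective and raises weight, and $(1+YA)^{-1}(1) = 1 - U(\omega_\lambda)$. Write $\psi/G_\lambda = 1 + \sum_{m \geq 1} \chi_m z^{-m}$. Applying $(1+YA)^{-1}$ to the last equation and dividing by $G_\lambda$, we get
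\[ (1-zU) \sum_{m \geq 1} \chi_m z^{-m} = U\big(B(z) - \omega_\lambda\big). \]
Comparing coefficients gives $\chi_1 = \omega_\lambda$ and $\chi_m = B_{m+1}U(1) + U(\chi_{m+1})$ for $m \geq 1$. Hence $\omega_\lambda = \sum_{m \geq 1} B_{m+1} U^m(1)$.

Now let $T$ be the series $G_\lambda(z)$ with $U$ substituted for $z^{-1}$. By \eqref{eq:cumulants}, we have $R(T) = \sum_m B_{m+1}U^m$ and $T = U + U R(T) T$. The first identity shows that $\omega_\lambda = R(T)(1)$. Multiplying the second one on the left by $1+YA$, we obtain
\[ T = Y + Y\big(\Lambda + R(T) - \omega_\lambda\big)T, \]
which is \eqref{eq:T}. By Lemma~\ref{lem:fixed}, $\omega_\lambda = \omega$, as desired.
\end{proof}

\subsection{The linear expansion}

Let $t$ be a scalar of weight $2$, let $y$ have weight $1$, and let $\pi_l$ have weight $l$ for $l \geq 0$. The next proof uses Theorem~\ref{thm:main} only for the fact that $f_{ij}$ is a polynomial.

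\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
Define $\sigma(Y) = t(1+y)$ and $\sigma(p_k) = t^k\sum_l \binom kl \pi_l$. Then $\sigma\Lambda = \Lambda'\sigma$, where
\[ \Lambda' = \beta(1+y)\partial_y + \opS' + \alpha(1+y)\sum_{l \geq 1} l y^{l-1}\partial_{\pi_l}, \]
and $\opS'$ is the sum of the operators \eqref{eq:split} for $e=0$ and $e=1$, in the variable $y$. This operator is admissible.

Let $r_1, r_2, \dots$ be new scalars of weight $1$, and let $X$ be the unique operator that raises weight and satisfies
\[ X = y + (1+y)\Big(t\Lambda' + \sum_{k \geq 1} r_k\, (X^k)^\circ\Big)(1+X). \]
By Lemma~\ref{lem:admissible}, each step of the iteration is admissible, hence so is $X$. Now substitute $r_k = \sum_m \binom{m-1}{k} R_m t^m$, so that $tR(t(1+X)) = tR(t) + \sum_{k \geq 1} r_k X^k$. The equation for $X$ says that $t(1+X)$ solves \eqref{eq:T} for $\sigma(Y)$ and $\Lambda'$. By Lemma~\ref{lem:fixed},
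\[ t\,\sigma(\omega) = tR(t) + \sum_{k \geq 1} r_k\, X^k(1). \]
Setting $y$ and all the $\pi_l$ to $0$ recovers $t\,\omega|_{p=0}$ at $Y = t$. It follows that, for $n \geq 1$, the series $\sum_r K_r^{(i,j)} t^{r+1-n}$ is a nonnegative combination of products $r_{k_1} \cdots r_{k_\ell}$ with all $k_a \geq 1$. The coefficient of $\cR_\rho\, t^{|\rho|}$ in such a product vanishes unless $\rho$ has $\ell$ parts, in which case it is
\[ \sum_{s \in \mathfrak S_\ell} \prod_{a=1}^\ell \frac1{k_a}\binom{\rho_{s(a)}-2}{k_a-1}. \]
We conclude by \eqref{eq:f} and the uniqueness of Newton expansions.
\end{proof}

\subsection{The exponential expansion}

Let $x$ have weight $1$, let $\eps$ be a scalar of weight $2$, and let $c, q_1, q_2, \dots$ be scalars of weight $0$. We denote by $\tr$ the operator that is linear over the $\pi_l$ and sends $x^l$ to $\pi_l$, and by $\tr'$ the same operation on a second variable $x'$. We define
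\[ \Lambda_c \coloneqq \beta\,\partial_x + \opS_c + \alpha\sum_{l \geq 1} l x^{l-1}\partial_{\pi_l}, \qquad \opS_c\,\varphi(x) \coloneqq \tr'\, \frac{c\,\big(\varphi(x)-\varphi(x')\big)}{e^{c(x-x')}-1}, \]
where $\opS_c$ is linear over the $\pi_l$. Note that $\opS_0$ is the operator \eqref{eq:split} with $e=0$. We also set
\[ g_c(x) \coloneqq \int_0^x e^{-cs}\Big(1-\sum_{k \geq 1} q_k s^k\Big)\,ds, \qquad e_c(x) \coloneqq \frac{1-e^{-cx}}{c}. \]
We write $|_0$ for the evaluation at $x = 0$ and $\pi_l = 0$ for all $l \geq 0$. The \emph{degree} of a polynomial in $c$ and the $q_k$ is computed with $\deg c = 1$ and $\deg q_k = k$.

\begin{lemma}\label{lem:local}
There is a unique pair consisting of an operator $X$ that raises weight and an element $H$ of positive weight such that
\begin{equation}\label{eq:local}
g_c(X) = g_c(x) + \eps\Lambda_c - H, \qquad e_c(X)(1) = e_c(x).
\end{equation}
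We have $H|_0 = \sum_{n \geq 1} \eps^n\Phi_n$, where $\Phi_n$ is homogeneous of degree $2n-1$ in $c$ and the $q_k$, and only involves monomials $\alpha^{i-j}\beta^j$ with $2i-j = n$. Moreover,
\begin{equation}\label{eq:expansion}
\omega\big|_{p=0} = R(Y) + \sum_{n \geq 1} (YC)^{n-1}\,\Phi_n \qquad \text{at } c = 1 \text{ and } q_k = \frac{C\,\opE^k P}{k!}.
\end{equation}
\end{lemma}

\begin{proof}
Call $\Delta$ the right hand side of the first equation, so that $X = g_c^{-1}(\Delta)$, where $g_c^{-1}$ is the compositional inverse. Write $e_c(g_c^{-1}(z)) = z + b(z)$ with $b(z) = O(z^2)$. The second equation becomes
\[ H = g_c(x) - e_c(x) + b(\Delta)(1), \]
which has a unique solution by contraction.

If $x, \pi_l, \eps, q_k, c$ are given the degrees $1, l, 2, -k, -1$, then the system is homogeneous, and $X$ and $H$ have degree $1$. If instead $\beta, \pi_l, \alpha, \eps$ are given the degrees $1, 1, 2, -1$, then $X$ and $H$ have degree $0$. This proves the statements about $\Phi_n$.

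Define $\sigma(Y) = te^x$ and $\sigma(p_k) = t^k\,\tr(e^{kx})$. Then $\sigma\Lambda = \Lambda_1\sigma$, because $\sum_{k=1}^m W^kY^{m-k} = (Y^m-W^m)/(Y/W-1)$. Specialise $c = 1$, $\eps = tC(t)$, and the $q_k$ as in \eqref{eq:expansion} at $Y = t$. Let $h(w) \coloneqq w^{-1}+R(w)$. Since $-w^2h'(w) = 1-P(w)$, we have
\[ g_1(x) = \eps\big(h(t)-h(te^x)\big). \]
Thus, with $Y' = te^x$ and $T' = te^X$, and after inverting $t$, the system \eqref{eq:local} reads
\[ h(T') = h(Y') - \Lambda_1 + H/\eps, \qquad T'^{-1}(1) = Y'^{-1}. \]
Applying the first equation to $1$ gives $R(T')(1) = R(Y') + H/\eps$. Hence $T'^{-1} + R(T')^\circ = Y'^{-1} - \Lambda_1$, which is equivalent to \eqref{eq:T}. By Lemma~\ref{lem:fixed}, $\sigma(\omega) = R(Y') + H/\eps$, and \eqref{eq:expansion} follows by applying $|_0$.
\end{proof}

\section{The two highest degrees}

In this section, we prove Theorem~\ref{thm:main}. We will use the following two derivations in the variables $q_k$:
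\[ \partial \coloneqq \sum_{k \geq 1}\big((k+1)q_{k+1}+q_1q_k\big)\partial_{q_k}, \qquad \nu \coloneqq \partial_{q_1} - \sum_{k \geq 1} q_k\,\partial_{q_{k+1}}. \]
They commute, as one checks on each $q_k$. Setting $\partial_n \coloneqq (n-1)q_1+\partial$, we therefore have
\begin{equation}\label{eq:commute}
\nu\,\partial_n = \partial_n\,\nu + (n-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n \geq 2$. Let $\Theta$ be the linear map from $\Q[q_1,q_2,\dots]$ to symmetric functions given by
\[ \Theta(q_{\mu_1}\cdots q_{\mu_s}) = \frac{\widetilde m_\mu}{(n+s-2)!\,\mu_1!\cdots\mu_s!}. \]
It preserves degrees, and it sends monomials to positive multiples of monomial symmetric functions. We claim that, under the substitution $q_k = C\,\opE^kP/k!$, every polynomial $\Xi$ satisfies
\begin{equation}\label{eq:theta}
C^{n-1}\,\Xi = \sum_\rho (\ell(\rho)+n-2)!\;\Theta(\Xi)(\rho)\,\cR_\rho\,Y^{|\rho|}.
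\end{equation}
Indeed, consider $C^{n-1+s}\prod_{a=1}^s \opE^{\mu_a}P$. Choosing the parts of $\rho$ that come from the last $s$ factors gives $\widetilde m_\mu(\rho)$, and the remaining $\ell(\rho)-s$ parts contribute $(\ell(\rho)+n-2)!/(n+s-2)!$.

Let $F_{ij}$ be the coefficient of $\alpha^{i-j}\beta^j$ in $\Theta(\Phi_n|_{c=1})$. By \eqref{eq:expansion} and \eqref{eq:theta},
\begin{equation}\label{eq:F}
K_r^{(i,j)} = \sum_{|\rho| = r+1-n} (\ell(\rho)+n-2)!\;F_{ij}(\rho)\,\cR_\rho.
\end{equation}
By Lemma~\ref{lem:divisible} below, $F_{ij} = (m_1+n-1)f_{ij}$ for a symmetric function $f_{ij}$. Since $m_1(\rho)+n-1 = r$, this proves \eqref{eq:f}.

Next, observe that $\opE\big((YC)^{n-1}\Xi\big) = (YC)^{n-1}(n-1+\partial_n)\Xi$. In view of \eqref{eq:theta}, this means that
\[ \Theta\big((n-1+\partial_n)\Xi\big) = (m_1+n-1)\,\Theta(\Xi). \]
Let $\cF_n$ be as in Lemma~\ref{lem:main} below. By that lemma and \eqref{eq:commute}, the polynomial
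\[ \Phi_n|_{c=1} - (n-1+\partial_n)(\cF_n+\nu\cF_n) \]
has degree at most $2n-3$. Applying $\Theta$ and dividing by $m_1+n-1$, we see that $f_{ij}$ differs from the coefficient of $\alpha^{i-j}\beta^j$ in $\Theta(\cF_n)+\Theta(\nu\cF_n)$ by terms of degree at most $2n-4$. The two summands are homogeneous of degrees $2n-2$ and $2n-3$. By Lemma~\ref{lem:main}, both are monomial positive, and the coefficient of $\alpha^{i-j}\beta^j$ in the first one is not zero.
\end{proof}

The idea of detecting the factor $r$ through congruences at prime $r$ goes back to the case $\alpha = 1$ \cite{DS}.

\begin{lemma}\label{lem:divisible}
For $n \geq 2$, the symmetric function $F_{ij}$ in \eqref{eq:F} is divisible by $m_1+n-1$.
\end{lemma}

\begin{proof}
Let $r$ be a prime with $d \coloneqq r+1-n \geq 3$. We first show that $r$ divides $K_r^{(i,j)}$.

Consider the partition with $a_k$ rows of length $b_k$ for $1 \leq k \leq d$, where $b_1 > \dots > b_d$, and let $A_k = a_1+\dots+a_k$. The product defining $G_\lambda$ telescopes to
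\[ G_\lambda(z) = \frac1{z+A_d}\prod_{k=1}^d \frac{z-\alpha b_k+A_k}{z-\alpha b_k+A_{k-1}}. \]
So $R_m$ is a homogeneous polynomial of degree $m$ in the $a_k$ and $b_k$, with coefficients in $\Z[\alpha]$. By Theorem~\ref{thm:equation}, $\alpha\Ch_r$ is a polynomial of degree at most $r+1$ in these variables.

Its values lie in $r\Z[\alpha]$, and every choice of residues of the $a_k$ and $b_k$ modulo $r$ occurs. Hence it becomes zero modulo $r$ once every $r$-th power of a variable is replaced by the variable itself. The monomials affected by this replacement end up in degree at most $2$. Since $3 \leq d \leq r-1$, the homogeneous component of degree $d$ vanishes modulo $r$. This component is $\sum_{2i-j=n}\alpha^{i-j}(1-\alpha)^jK_r^{(i,j)}$.

Over the algebraic closure of $\mathbb F_r(\alpha)$, the $d$ zeros and $d+1$ poles in the formula for $G_\lambda$ are arbitrary, subject only to having equal sums. Taking all the poles to be $0$, we can make $zG_\lambda(z)$ any polynomial in $z^{-1}$ of degree at most $d$ with constant term $1$ and no linear term. So $R_2,\dots,R_d$ take arbitrary values, and they are algebraically independent. It follows that each $K_r^{(i,j)}$ with $2i-j=n$ vanishes modulo $r$.

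Now fix $\ell \geq 1$ and integers $\rho_1,\dots,\rho_{\ell-1} \geq 2$ with sum $\Sigma$. For a large prime $r$, put $\rho_\ell = r+1-n-\Sigma$. By \eqref{eq:F}, the coefficient of $R_{\rho_1}\cdots R_{\rho_\ell}$ in $K_r^{(i,j)}$ is $F_{ij}(\rho)$ times a unit modulo $r$. Therefore, the rational number $F_{ij}(\rho_1,\dots,\rho_{\ell-1},1-n-\Sigma)$ vanishes modulo all large primes, so it is zero. Thus $m_1+n-1$ divides $F_{ij}$ in any number of variables, and the quotients are compatible with setting a variable to $0$.
\end{proof}

\begin{lemma}\label{lem:main}
For every $n \geq 2$, there is a polynomial $\cF_n$ in $\alpha$, $\beta$, and the $q_k$, homogeneous of degree $2n-2$ in the $q_k$, such that
\[ \Phi_n \equiv \partial_n\cF_n + c\,\nu\,\partial_n\cF_n \pmod{c^2}, \qquad \cF_n \geq 0, \qquad \nu\cF_n \geq 0. \]
Moreover, every monomial $\alpha^{i-j}\beta^jq_{2n-2}$ with $0 \leq j \leq i$ and $2i-j=n$ occurs in $\cF_n$.
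\end{lemma}

\begin{proof}
Throughout the proof, $(X,H)$ is the solution of \eqref{eq:local} for $c=0$. We write $g = g_0$, $u = g^{-1}$, and $\Delta = g(X)$. Thus
\[ g(x) = x - \sum_{k \geq 1}\frac{q_k}{k+1}x^{k+1}, \qquad \Delta = g(x)+\eps\Lambda_0-H, \qquad X(1) = x. \]
A direct computation gives
\begin{equation}\label{eq:bracket}
[\Lambda_0,x] = \beta+\tr.
\end{equation}
We set $M_m \coloneqq X^m(1)|_0$, and we define $\cF = \sum_{n \geq 2}\eps^{n-1}\cF_n$ as the series that vanishes when all the $q_k$ do and satisfies
\begin{equation}\label{eq:defF}
\sum_{k \geq 1} q_k\,\partial_{q_k}\cF = \frac1\eps\sum_{k \geq 1}\frac{q_kM_{k+2}}{(k+1)(k+2)}.
\end{equation}
By the gradings in the proof of Lemma~\ref{lem:local}, $\cF_n$ is homogeneous of degree $2n-2$.

\textbf{Claim 1:} $X$ is admissible, $\cF \geq 0$, and the last statement of the lemma holds.

Since $\Delta^\circ = \eps\Lambda_0$ and $X(1)=x$, we have
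\[ X = x+\eps\Lambda_0+\sum_{k \geq 1}\frac{q_k}{k+1}(X^{k+1})^\circ. \]
This equation determines $X$ by iteration, so $X$ is admissible by Lemma~\ref{lem:admissible}. Hence $M_m \geq 0$ and $\cF \geq 0$.

When all the $q_k$ vanish, $X = x+\eps\Lambda_0$, and so $M_{2n} \geq \eps^n\Lambda_0^n(x^n)|_0$. Now $\Lambda_0(x^m)$ contains $\beta x^{m-1}$, and for $m \geq 2$ the series $\Lambda_0^2(x^m)$ contains $\alpha x^{m-2}$, by way of $\pi_{m-1}$. Therefore, every $\alpha^{i-j}\beta^j$ with $2i-j=n$ occurs in $M_{2n}$, as needed.

\textbf{Claim 2:} Let $\mathcal D \coloneqq \eps\partial_\eps+\sum_k q_k\partial_{q_k}$. Then
\[ \partial_{q_k}\cF = \frac{M_{k+2}}{\eps(k+1)(k+2)} \quad (k \geq 1), \qquad \mathcal D\cF = \frac{M_2}{2\eps}-\frac\beta2. \]

The coefficient of each power of $\eps$ is homogeneous in $\alpha$ and $\beta$, so we may assume that $\beta = 1-\alpha$. Fix $N \geq 1$, and consider the Dunkl operators
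\[ D_a = \partial_{x_a}+\alpha\sum_{b \neq a}\frac{1-s_{ab}}{x_a-x_b} \qquad (1 \leq a \leq N), \]
where $s_{ab}$ exchanges $x_a$ and $x_b$. They commute \cite{Dunkl}. From $[D_a,x_1] = -\alpha s_{1a}$ for $a \neq 1$ and $[D_1,x_1] = 1+\alpha\sum_{a \neq 1}s_{1a}$, we get
\begin{equation}\label{eq:dunkl}
\Big[\sum_a D_a^m,\,x_1\Big] = mD_1^{m-1}.
\end{equation}
The substitution $\tau(x) = x_1$, $\tau(\pi_l) = \alpha(x_1^l+\dots+x_N^l)$ satisfies $\tau\Lambda_0 = D_1\tau$.

Let $\mathcal P$ be the ring of formal power series in the $q_k$ with coefficients in $\Q[\alpha,\eps^{\pm1},x_1,\dots,x_N]$, and let $\Gamma \coloneqq \exp(\sum_a x_a^2/2\eps)$. The $D_a$ act on the module $\mathcal P\,\Gamma$, and $\eps D_a\Gamma = x_a\Gamma$. Put $V(z) \coloneqq \int_0^z (u(s)-s)\,ds$. Each monomial in the $q_k$ occurs in $V$ with a single power of $z$, and $V$ vanishes with the $q_k$. So we can define the symmetric element
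\[ Z \coloneqq \exp\Big(-\frac1\eps\sum_a V(\eps D_a)\Big)\,\Gamma \;\in\; \mathcal P\,\Gamma. \]
By \eqref{eq:dunkl}, we have $\eps D_1Z = \big(x_1-V'(\eps D_1)\big)Z$, that is, $u(\eps D_1)Z = x_1Z$.

Since $Z$ is symmetric, $Z^{-1}\eps D_1Z = \eps D_1+\eta$ for some $\eta \in \mathcal P$, and we have just shown that $u(\eps D_1+\eta)(1) = x_1$. This equation determines $\eta$, by induction on the degree in the $q_k$. It is also satisfied by $\tau(g(x)-H)$, which lies in $\mathcal P$ by homogeneity. Hence $Z^{-1}u(\eps D_1)^mZ = \tau(X^m(1))$ for every $m$. By symmetry,
\begin{equation}\label{eq:moments}
Z^{-1}\sum_a u(\eps D_a)^mZ\,\Big|_{x_1=\dots=x_N=0} = N\,M_m(N),
\end{equation}
where $M_m(N)$ is the value of $X^m(1)$ at $x=0$, $\pi_0=\alpha N$, and $\pi_l=0$ for $l \geq 1$. Its coefficients are polynomials in $N$, and $M_m(0) = M_m$.

Differentiating $g(u(z)) = z$ gives $\partial_{q_k}u = u'u^{k+1}/(k+1)$, and so
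\[ \partial_{q_k}V = \frac{u^{k+2}}{(k+1)(k+2)}, \qquad zV'-V+\sum_k q_k\partial_{q_k}V = \frac{u^2-z^2}{2}. \]
For the second identity, note that both sides vanish at $z=0$ and have derivative $uu'-z$. We also have
\[ \mathcal D\Gamma = -\frac1{2\eps}\sum_a x_a^2\,\Gamma = \Big(-\frac1{2\eps}\sum_a(\eps D_a)^2+\frac{N(\beta+\alpha N)}2\Big)\Gamma. \]
Let $\cF(N)$ be the value of $-\frac1N\log(Z/\Gamma)$ at $x_1=\dots=x_N=0$. Differentiating $Z$ and using \eqref{eq:moments}, we obtain
\[ \partial_{q_k}\cF(N) = \frac{M_{k+2}(N)}{\eps(k+1)(k+2)}, \qquad \mathcal D\cF(N) = \frac{M_2(N)}{2\eps}-\frac{\beta+\alpha N}2. \]
Since $\cF(N)$ vanishes with the $q_k$, the first identity shows that its coefficients are polynomials in $N$, and that $\cF(0) = \cF$ by \eqref{eq:defF}. The claim follows by setting $N=0$.

\textbf{Claim 3:} $\Phi_n|_{c=0} = \partial_n\cF_n$ for $n \geq 2$.

We have $g(X)(1) = g(x)-H$ and $M_1 = 0$. Therefore, by Claim 2,
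\[ \frac{H|_0}{\eps} = \frac{q_1M_2}{2\eps}+\sum_{k \geq 1}\frac{q_{k+1}M_{k+2}}{\eps(k+2)} = \frac{\beta q_1}2+q_1\mathcal D\cF+\sum_{k \geq 1}(k+1)q_{k+1}\partial_{q_k}\cF. \]
The right hand side equals $\beta q_1/2+(q_1\eps\partial_\eps+\partial)\cF$, and we take the coefficient of $\eps^{n-1}$.

\textbf{Claim 4:} $\Phi_n \equiv (1+c\nu)\big(\Phi_n|_{c=0}\big) \pmod{c^2}$ for $n \geq 2$.

We compute modulo $c^2$. The series $g_c$ is obtained from $g$ by the substitution $q_k \mapsto q_k+c\,\nu(q_k)$. Let $(X',H')$ be obtained from $(X,H)$ by the same substitution. By \eqref{eq:bracket},
\[ \Lambda_c = \Lambda_0-\frac c2(\pi_0-\tr) = \Big(1-\frac{cx}2\Big)\Lambda_0\Big(1+\frac{cx}2\Big)-\frac c2(\beta+\pi_0). \]
Hence the pair
\[ X'' = \Big(1-\frac{cx}2\Big)X'\Big(1+\frac{cx}2\Big), \qquad H'' = H'-\frac{c\eps}2(\beta+\pi_0) \]
satisfies the first equation in \eqref{eq:local}. It also satisfies the second one, because $X'(1)=x$ gives
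\[ e_c(X'')(1) = x+\frac c2\big(X'(x)-x^2\big)-\frac c2X'(x) = e_c(x). \]
The uniqueness in Lemma~\ref{lem:local} holds modulo $c^2$ with the same proof. Since $H''-H'$ only involves the first power of $\eps$, the claim follows.

\textbf{Claim 5:} $\nu\cF \geq 0$.

We have $X^2\Delta(1)|_0 = M_3-\sum_k q_kM_{k+3}/(k+1)$. So, by Claim 2,
\[ \eps\,\nu\cF = \frac{M_3}6-\sum_{k \geq 1}\frac{q_kM_{k+3}}{(k+2)(k+3)} = \frac{X^2\Delta(1)|_0}6+\sum_{k \geq 1}\frac{k(k-1)\,q_kM_{k+3}}{6(k+1)(k+2)(k+3)}. \]
The last sum is nonnegative by Claim 1, and it remains to treat $X^2\Delta(1)|_0$.

As $X$ and $\Delta$ commute and $X(1)=x$, we have $X^2\Delta(1) = X\Delta(x)$. The operator $X\Delta$ is the series $z\,u(z)$ evaluated at $\Delta$, and $[\Delta,x] = \eps(\beta+\tr)$ by \eqref{eq:bracket}. Its commutator with $x$ is therefore given by a divided difference:
\[ [X\Delta,x] = \eps\sum_{k,l \geq 0}\gamma_{kl}\,X^k(\beta+\tr)X^l, \qquad \text{where} \quad \sum_{k,l}\gamma_{kl}\,v^kw^l = \frac{v\,g(v)-w\,g(w)}{g(v)-g(w)}. \]
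Set
\[ P_0 = \sum_{k \geq 1}\frac{q_k}{k+1}w^k, \qquad P_1 = \sum_{k \geq 1}\frac{q_k}{k+1}\big(v^k+v^{k-1}w+\dots+w^k\big), \]
so that $g(w) = w(1-P_0)$ and $g(v)-g(w) = (v-w)(1-P_1)$. Then
\[ \frac{v\,g(v)-w\,g(w)}{g(v)-g(w)} = v+w\,\frac{1-P_0}{1-P_1} = v+w+\frac{w\,(P_1-P_0)}{1-P_1}, \]
and so $\gamma_{kl} \geq 0$. Both $X$ and $\beta+\tr$ preserve nonnegativity. Hence
\[ X^2\Delta(1)|_0 = [X\Delta,x](1)|_0 \geq 0. \]

Claims 3 and 4 give the congruence in the statement, and Claims 1 and 5 give the remaining assertions.
\end{proof}

With these two lemmas, Theorem~\ref{thm:main} is established.

\begin{thebibliography}{99}

\bibitem{BDD} H.~Ben Dali and M.~Do\l\k{e}ga, \emph{Positive formula for Jack polynomials, Jack characters and proof of Lassalle's conjecture}, arXiv:2305.07966.

\bibitem{Biane98} P.~Biane, \emph{Representations of symmetric groups and free probability}, Adv. Math. \textbf{138} (1998).

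\bibitem{Biane03} P.~Biane, \emph{Characters of symmetric groups and free cumulants}, Lecture Notes in Math. \textbf{1815}, Springer, 2003.

\bibitem{CD} G.~Chapuy and M.~Do\l\k{e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. \textbf{409} (2022).

\bibitem{CDM} C.~Cuenca, M.~Do\l\k{e}ga, and A.~Moll, \emph{Universality of global asymptotics of Jack-deformed random Young diagrams at varying temperatures}, arXiv:2304.04089.

\bibitem{DF} M.~Do\l\k{e}ga and V.~F\'eray, \emph{Gaussian fluctuations of Young diagrams and structure constants of Jack characters}, Duke Math. J. \textbf{165} (2016).

\bibitem{DFS} M.~Do\l\k{e}ga, V.~F\'eray, and P.~\'Sniady, \emph{Explicit combinatorial interpretation of Kerov character polynomials as numbers of permutation factorizations}, Adv. Math. \textbf{225} (2010).

\bibitem{DS} M.~Do\l\k{e}ga and P.~\'Sniady, \emph{Asymptotics of characters of symmetric groups: structure of Kerov character polynomials}, J. Combin. Theory Ser. A \textbf{119} (2012).

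\bibitem{Dunkl} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989).

\bibitem{Feray} V.~F\'eray, \emph{Combinatorial interpretation and positivity of Kerov's character polynomials}, J. Algebraic Combin. \textbf{29} (2009).

\bibitem{GR} I.~P.~Goulden and A.~Rattan, \emph{An explicit form for Kerov's character polynomials}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{Kerov} S.~V.~Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. \textbf{34} (2000).

\bibitem{KS} F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997).

\bibitem{Lassalle08} M.~Lassalle, \emph{Two positivity conjectures for Kerov polynomials}, Adv. in Appl. Math. \textbf{41} (2008).

\bibitem{Lassalle09} M.~Lassalle, \emph{Jack polynomials and free cumulants}, Adv. Math. \textbf{222} (2009); arXiv:0802.0448.

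\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{NS} M.~Nazarov and E.~Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA \textbf{9} (2013), 078.

\bibitem{Sniady} P.~\'Sniady, \emph{Asymptotics of Jack characters}, J. Combin. Theory Ser. A \textbf{166} (2019).

\end{thebibliography}

\end{document}
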